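\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Polynomial Removal Theorem for Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an oriented graph $H$ on $h$ vertices, and consider an $n$-vertex tournament that cannot be made $H$-free with fewer than $\eps n^2$ edge reversals. Fox, Gishboliner, Shapira and Yuster proved that $\mathrm{poly}(\eps)n^h$ copies of $H$ are then guaranteed exactly when $V(H)$ is a union of two acyclic sets.

We give a short proof of both directions. The positive direction uses no regularity lemma. It needs one clustering of the vertices and the observation that, in a tournament, the Cauchy--Schwarz inequality produces transitive blowups. The negative direction is an explicit construction, with no random gadget and no cores. The only results we quote are the Sauer--Shelah lemma and the Ramsey bound for transitive subtournaments.
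\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Suppose that no set of fewer than $\eps n^2$ edges meets all copies of an $h$-vertex graph $H$ in an $n$-vertex graph. The removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, says that there are then at least $\delta n^h$ copies, where $\delta>0$ depends only on $H$ and $\eps$. The known general bounds on $1/\delta$ are of tower type, so one would like to know when $\delta$ can be polynomial in $\eps$. Alon \cite{Alon} showed that this happens exactly for bipartite $H$, and Alon and Shapira \cite{AS} settled the question for digraphs. See \cite{survey} for a survey.

This paper concerns tournaments. Let $H$ be an oriented graph on $h$ vertices. A {\em copy} of $H$ in a tournament $T$ is an injection $V(H)\to V(T)$ that preserves directed edges.\footnote{Counting unlabeled copies instead changes the counts by a factor of at most $h!$, which affects none of the theorems.} An $n$-vertex tournament is {\em $\eps$-far from being $H$-free} if it still has a copy of $H$ after any reversal of fewer than $\eps n^2$ edges. Call $H$ {\em easy} if there is $c=c(H)$ such that, for all small enough $\eps>0$, every such tournament has at least $\eps^cn^h$ copies of $H$. Otherwise $H$ is {\em hard}. Finally, $H$ is {\em $2$-colorable} if $V(H)$ can be split into two sets, neither of which contains a directed cycle.

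\subsection{Our main results}

We give a new proof of the following characterization.

\begin{theorem}[Fox, Gishboliner, Shapira and Yuster \cite{FGSY}]\label{thm:main}
An oriented graph is easy if and only if it is $2$-colorable.
\end{theorem}

Both directions are obtained in the quantitative form of \cite{FGSY}; see Theorems \ref{thm:easy} and \ref{thm:hard}. We know of no proof other than the original one, so we compare with that proof.

For the ``if'' part, the argument of \cite{FGSY} constructs a random bipartite tournament that forces $H$. It then quotes the regularity lemma of Alon, Fischer and Newman \cite{AFN}, converts it into a lemma on equipartitions, and applies the latter at two scales to obtain a strong regularity lemma. A counting lemma finishes the proof. The second scale ensures that all pairs of sets into which $H$ is embedded are nearly homogeneous.

Our main point is that no such embedding is needed. We group together vertices with similar out-neighborhoods and pick one random vertex from each group. With probability at least $1/2$, the tournament $T$ is close to a transitive blowup of the chosen vertices. It follows that $T$ has many copies of a small tournament that has a transitive blowup containing $H$. We then recover $H$ by duplicating one vertex at a time with the Cauchy--Schwarz inequality. This inequality gives no control over the edge between the two duplicates. In a tournament none is required, since exchanging the duplicates reverses that edge.

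For the ``only if'' part, the argument of \cite{FGSY} develops a theory of ordered cores, quotes a Ruzsa--Szemer\'edi-type graph, and plants a random multipartite tournament on each of its cliques. The random tournament guards against reversals inside clusters, which matter because several vertices of $H$ may share a cluster. We give each vertex of $H$ its own layer, so that $H$ itself can be planted. Ordered cores are replaced by a one-paragraph argument about odd closed walks in unordered graphs.

Several of the ideas we use are due to others. Lemma \ref{lem:traces} is a known consequence of the forcing lemma of \cite{FGSY} (see also \cite{FPS}), for which we give a direct proof. Clustering neighborhoods by sampling, as in Lemma \ref{lem:cover}, is the idea behind \cite{AFN}; see \cite{LS,FPS} for its relation to VC-dimension. Random representatives were used in \cite{AFKS,FGSY}. Gishboliner and Shapira \cite{GS} observed that one vertex per cluster suffices for graph properties closed under blowups, although their proof keeps both scales. Lemma \ref{lem:blowup} adapts the convexity argument of \cite{KST,Erdos}. In Section \ref{sec:hard}, the use of backedge graphs follows \cite{FGSY}, the geometric construction comes from Behrend \cite{Behrend} and \cite{RS}, and the idea of labeling the layers so as to force a monotone cycle is from \cite{GS}.

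\subsection{Organization}

Section \ref{sec:lemma} bounds the number of different neighborhoods in an $H$-free tournament. Sections \ref{sec:easy} and \ref{sec:hard} prove the ``if'' and ``only if'' parts of Theorem \ref{thm:main}, respectively.

\section{A Preliminary Lemma}\label{sec:lemma}

We write $x\to y$ for an edge directed from $x$ to $y$, and $N^+(x)=\{y:x\to y\}$. The {\em trace} of a vertex $x$ on a vertex set $Y$ is $N^+(x)\cap Y$. The ``if'' part uses $2$-colorability only through the following lemma.

\begin{lemma}\label{lem:traces}
For every $h$ there is an integer $d=d(h)$ such that the following holds. If $H$ is a $2$-colorable oriented graph on $h$ vertices, then the vertices of an $H$-free tournament have at most $(|Y|+1)^d$ different traces on any vertex set $Y$.
\end{lemma}

We need two textbook facts. A family of sets {\em shatters} a set $Z$ if every subset of $Z$ is the intersection of $Z$ with a member of the family.

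\begin{claim}[Sauer \cite{Sauer}, Shelah \cite{Shelah}]\label{claim:SS}
A family of subsets of an $s$-element set that shatters no set of size $d$ has at most $\sum_{i<d}\binom si\le (s+1)^{d-1}$ members.
\end{claim}

\begin{claim}[see \cite{Moon}]\label{claim:Ramsey}
Any $2^h$ vertices of a tournament contain a transitive set of size $h$, and hence a copy of every acyclic oriented graph with at most $h$ vertices.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:traces}]
Split $V(H)$ into acyclic sets $A$ and $B$, and put $m=2^h$ and $d=m(m^h+1)$. The vertices inside $Y$ account for at most $|Y|$ traces. So by Claim \ref{claim:SS}, it suffices to show that the traces of the vertices outside $Y$ shatter no set $Z\subseteq Y$ of size $d$.

Suppose they do. Inside $Z$, take pairwise disjoint $m$-element sets: a set $\{z_1,\dots,z_m\}$, and a set $Z_\sigma$ for each injection $\sigma:B\to[m]$. By Claim \ref{claim:Ramsey}, each $Z_\sigma$ contains a copy $\varphi_\sigma$ of $H[A]$. For every $j\in[m]$, choose $x_j\notin Y$ whose trace on $Z$ is
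\[
\{z_j\}\cup\bigcup_\sigma\{\varphi_\sigma(a): a\in A,\ b\in B,\ \sigma(b)=j,\ b\to a\}.
\]
The vertices $z_j$ ensure that $x_1,\dots,x_m$ are distinct. By Claim \ref{claim:Ramsey} again, $b\mapsto x_{\sigma(b)}$ is a copy of $H[B]$ for some $\sigma$. For $a\in A$ and $b\in B$, we have $x_{\sigma(b)}\to\varphi_\sigma(a)$ if $b\to a$, and $\varphi_\sigma(a)\to x_{\sigma(b)}$ otherwise. So this copy of $H[B]$ and $\varphi_\sigma$ together form a copy of $H$, a contradiction.
\end{proof}

\section{Easy Tournaments}\label{sec:easy}

The ``if'' part of Theorem \ref{thm:main} takes the following form.

\begin{theorem}\label{thm:easy}
Let $H$ be a $2$-colorable oriented graph on $h$ vertices, and let $0<\eps<\eps_0(h)$. Every $n$-vertex tournament $T$ that is $\eps$-far from being $H$-free has at least $\eps^cn^h$ copies of $H$, where $c=c(h)$.
\end{theorem}

Throughout the section, $H$ is as in the theorem, $d=d(h)$ is given by Lemma \ref{lem:traces}, and $T$ is a tournament on $n$ vertices. We state two lemmas, deduce the theorem, and then prove the lemmas. The first concerns the distance $\dist(x,y)=|N^+(x)\,\triangle\,N^+(y)|$ on $V(T)$.

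\begin{lemma}\label{lem:cover}
Let $q\ge q_0(h)$ be an integer and put $N=q^{2d+2}$. Then either $T$ has at least $N^{-2h}n^h$ copies of $H$, or there is a set $X$ of at most $N$ vertices such that all but at most $n/q$ vertices of $T$ are within distance $n/q$ of a vertex of $X$.
\end{lemma}

A {\em transitive blowup} of a tournament $F$ is obtained by replacing each vertex with a nonempty transitive tournament, and directing the edges between these parts as in $F$. For an oriented graph $F$, call a map $\varphi:V(F)\to V(T)$ {\em valid} if every edge $u\to v$ of $F$ satisfies $\varphi(u)\to\varphi(v)$ or $\varphi(u)=\varphi(v)$. The copies of $F$ are thus the injective valid maps. Let $t(F)$ be the probability that a uniformly random map is valid.

\begin{lemma}\label{lem:blowup}
If some transitive blowup of a tournament $F$ contains $H$, then $t(H)\ge (t(F)/2)^{2^h}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:easy}]
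Apply Lemma \ref{lem:cover} with $q=\lceil 10/\eps\rceil$. Its first alternative gives the theorem, so let $X$ be as in the second. Assign each vertex within distance $n/q$ of $X$ to a nearest vertex of $X$. This gives at most $N$ classes. Cut each class into parts of size $b=\lceil n/(qN)\rceil$ and a remainder of size at most $b-1<n/(qN)$. Let $V_1,\dots,V_k$ be the parts, and let $V_0$ consist of all other vertices. Then $|V_0|\le 2n/q$, and any two vertices in the same part are at distance at most $2n/q$.

Choose $w_i\in V_i$ uniformly and independently for $1\le i\le k$, and put $W=\{w_1,\dots,w_k\}$. Let $T'$ be a transitive blowup of $T[W]$ in which $w_1$ is replaced by $V_0\cup V_1$ and every other $w_i$ by $V_i$. We claim that
\begin{equation}\label{eq:close}
\E\big[\text{number of edges on which $T$ and $T'$ differ}\big]\le 5n^2/q\le \eps n^2/2.
\end{equation}
At most $2n^2/q$ edges meet $V_0$, and at most $n(b-1)\le n^2/q$ lie inside parts. To handle the rest, let $M(x,y)$ be the indicator of $x\to y$ in $T$. For $x\in V_i$ with $i\ge1$ and $y\in V(T)$, put $e(x,y)=\E|M(x,y)-M(w_i,y)|$, so that
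\begin{equation}\label{eq:row}
\sum_y e(x,y)=\E\dist(x,w_i)\le 2n/q.
\end{equation}
Let $x\in V_i$ and $y\in V_j$, where $1\le i<j\le k$. Since $M(u,v)=1-M(v,u)$ for $u\ne v$,
\[
|M(x,y)-M(w_i,w_j)|\le |M(x,y)-M(w_i,y)|+|M(y,w_i)-M(w_j,w_i)|.
\]
The left side indicates whether $T$ and $T'$ differ on $xy$. The first term on the right has expectation $e(x,y)$. The second has expectation $\frac1b\sum_{x'\in V_i}e(y,x')$, because $w_i$ is uniform in $V_i$ and independent of $w_j$. So the expected number of differences between $V_i$ and $V_j$ is at most $\sum_{x\in V_i,\,y\in V_j}(e(x,y)+e(y,x))$. By \eqref{eq:row}, these quantities add up to at most $2n^2/q$. This proves \eqref{eq:close}.

Let $\F$ be the set of tournaments on at most $h$ vertices, up to isomorphism, that have a transitive blowup containing $H$. By \eqref{eq:close} and Markov's inequality, with probability at least $1/2$ the tournaments $T$ and $T'$ differ on fewer than $\eps n^2$ edges. In this event $T'$ has a copy of $H$. The copy meets at most $h$ parts of the blowup, so $T[W]$ contains a member of $\F$. On the other hand, each $F\in\F$ has at most $t(F)n^{|V(F)|}$ copies in $T$, and each of these lies in $W$ with probability at most $b^{-|V(F)|}$. As $n/b\le qN$, the union bound gives
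\[
\frac12\le (qN)^h\sum_{F\in\F}t(F).
\]
Here $qN$ is polynomial in $1/\eps$, and $|\F|$ is bounded in terms of $h$. Applying Lemma \ref{lem:blowup} to the $F\in\F$ with the largest $t(F)$, we get $t(H)\ge\eps^{C}$ for some $C=C(h)$.

A random map $V(H)\to V(T)$ fails to be injective with probability at most $h^2/n$. So if $n\ge 2h^2\eps^{-C}$, then $T$ has at least $\frac12\eps^Cn^h$ copies of $H$. For smaller $n$ it is enough that $T$ has one copy, since $1>(\eps^C/(2h^2))^hn^h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Suppose there is no such set $X$. Sample vertices $x_1,\dots,x_N,y_1,\dots,y_{q^2}$ uniformly and independently, and let $Y=\{y_1,\dots,y_{q^2}\}$. Let $p$ be the probability that the whole sample contains a copy of $H$.

Fix $i$. By our assumption, applied to $\{x_j:j\ne i\}$, with probability at least $1/q$ we have $\dist(x_i,x_j)>n/q$ for all $j\ne i$. Given this, the probability that $x_i$ has the same trace on $Y$ as some $x_j$ with $j\neq i$ is at most $N(1-1/q)^{q^2}\le Ne^{-q}\le 1/2$. Hence the expected number of different traces of $x_1,\dots,x_N$ on $Y$ is at least $N/(2q)$.

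The number of these traces never exceeds $N$. When the sample is $H$-free, it is at most $(q^2+1)^d\le 2N/q^2$, by Lemma \ref{lem:traces}. Thus $N/(2q)\le pN+2N/q^2$, which gives $p\ge 1/(4q)$. A fixed copy of $H$ lies in the sample with probability at most $(2N/n)^h$. So $T$ has at least $p\,(2N)^{-h}n^h\ge N^{-2h}n^h$ copies of $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blowup}]
Let $F'$ be obtained from $F$ by {\em duplicating} a vertex $v$. That is, we add a vertex $v'$ with $v\to v'$, joined to all other vertices in the same way as $v$. Map $V(F)\setminus\{v\}$ to $V(T)$ uniformly at random, and let $Z$ be the set of images of $v$ that complete this to a valid map of $F$. Then $\E|Z|=t(F)n$. Sending $(v,v')$ to $(z,z')\in Z^2$ gives a valid map of $F'$ whenever $z\to z'$ or $z=z'$. Since $T$ is a tournament, at least half of the pairs in $Z^2$ qualify. By the Cauchy--Schwarz inequality,
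\[
\frac{t(F')}{2}\ge\frac{\E\big[|Z|^2\big]}{4n^2}\ge\left(\frac{t(F)}{2}\right)^2.
\]
Now take a smallest transitive blowup $F^*$ of $F$ that contains $H$. It has at most $h$ more vertices than $F$, so it arises from $F$ by at most $h$ duplications. Therefore $t(H)\ge t(F^*)\ge (t(F)/2)^{2^h}$.
\end{proof}

\section{Hard Tournaments}\label{sec:hard}

The ``only if'' part of Theorem \ref{thm:main} takes the following form.

\begin{theorem}\label{thm:hard}
Let $H$ be an oriented graph on $h$ vertices that is not $2$-colorable, let $0<\eps<\eps_0(h)$, and let $n\ge n_0(h,\eps)$. Then some $n$-vertex tournament is $\eps$-far from being $H$-free and has at most $\eps^{\alpha\log(1/\eps)}n^h$ copies of $H$, where $\alpha=\alpha(h)>0$.
\end{theorem}

\subsection{Homomorphisms and Monotone Cycles}

A {\em homomorphism} between undirected graphs is a map of their vertex sets that sends edges to edges.

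\begin{lemma}\label{lem:monotone}
Let $\G$ be a nonempty family of non-bipartite graphs on $h$ vertices. There are $G\in\G$ and a labeling of $V(G)$ by $1,\dots,h$ with the following property. For every $G'\in\G$ and every homomorphism $f:G'\to G$, there is a cycle $u_1\dots u_\ell u_1$ in $G'$, of length $\ell\ge3$, with $f(u_1)<\dots<f(u_\ell)$.
\end{lemma}

\begin{proof}
Choose $G_0\in\G$ whose shortest odd cycle is as long as possible, and let $\ell$ be the length of that cycle. Every member of $\G$ has a closed walk of length $\ell$: go around a shortest odd cycle, and then back and forth along an edge. In $G_0$, such a walk has $\ell$ distinct vertices, since a repetition would give a shorter odd closed walk, and hence a shorter odd cycle. For $G\in\G$ and a homomorphism $g:G\to G_0$, consider the nonempty set
\[
\mathcal W(g)=\{(g(u_1),\dots,g(u_\ell)) : u_1\dots u_\ell u_1\text{ is a closed walk in }G\}.
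\]
Among all pairs $(G,g)$, which include $(G_0,\mathrm{id})$, choose one that minimizes $|\mathcal W(g)|$. Fix $(c_1,\dots,c_\ell)\in\mathcal W(g)$. The $c_i$ are distinct, so we can label $V(G)$ in such a way that all labels in $g^{-1}(c_i)$ are smaller than all labels in $g^{-1}(c_{i+1})$, for $1\le i<\ell$. Given $f:G'\to G$, we have $\mathcal W(g\circ f)\subseteq\mathcal W(g)$, and minimality forces equality. So $G'$ has a closed walk $u_1\dots u_\ell u_1$ with $f(u_i)\in g^{-1}(c_i)$ for all $i$. This is the required cycle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Each linear order of $V(H)$ defines a {\em backedge graph}. This is the undirected graph on $V(H)$ formed by the edges of $H$ that point from a later vertex to an earlier one. Its independent sets are acyclic in $H$, so it is not bipartite. Apply Lemma \ref{lem:monotone} to the family $\G$ of all backedge graphs of $H$. Let $G$ be the resulting graph, and let $\prec$ be an order whose backedge graph is $G$. We identify $V(H)=V(G)$ with $[h]$ using the labeling from the lemma. Note that $\prec$ need not be the usual order $<$ on $[h]$.

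\paragraph{The construction.}
Put
\[
k=\left\lfloor\frac{\log(1/\eps)}{4\log(4h)}\right\rfloor,\qquad m=2^k,\qquad r=h(2hm)^k,
\]
where $\eps$ is small enough that $k\ge1$. The squared length of a vector in $[m]^k$ takes at most $km^2$ values. So there is a set $S\subseteq[m]^k$ of at least $m^k/(k4^k)$ vectors of equal length. Call the $r$ elements of $[h]\times[2hm]^k$ {\em points}. For $x\in[m]^k$ and $a\in S$, the set of points
\[
\{(v,x+va):v\in[h]\}
\]
is a {\em line} with {\em direction} $a$. Any two points of a line determine both $a$ and $x$. Hence there are $m^k|S|$ lines, and two points lie on at most one line.

Let $n\ge r$ and $b=\lfloor n/r\rfloor$. Split a set of $n$ vertices into clusters $B(v,z)$, one for each point $(v,z)$, each of size $b$ or $b+1$. These sizes lie between $n/(2r)$ and $2n/r$. The {\em layer} of a vertex in $B(v,z)$ is $v$. Order the vertices linearly, so that layer $u$ comes before layer $v$ whenever $u\prec v$. Define a tournament $T$ as follows. An edge between $B(u,z)$ and $B(v,z')$ points backward if $uv\in E(G)$ and the points $(u,z)$, $(v,z')$ lie on a common line. All other edges point forward.

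\paragraph{$T$ is far from being $H$-free.}
Take a line and one vertex from each of its $h$ clusters. These vertices are ordered according to $\prec$, and the backward edges among them form exactly $G$. So they give a copy of $H$. Using $b$ fixed vertices of each cluster, we obtain $m^k|S|b^h$ copies, and each edge of $T$ lies in at most $b^{h-2}$ of them. The number of reversals needed to destroy them all is therefore at least
\[
m^k|S|b^2\ge\frac{m^{2k}}{k4^k}\cdot\frac{n^2}{4r^2}=\frac{n^2}{4h^2k(4h)^{2k}}\ge\frac{n^2}{(4h)^{4k}}\ge\eps n^2.
\]

\paragraph{$T$ has few copies of $H$.}
Let $\varphi$ be any copy of $H$ in $T$. Through $\varphi$, the order of $V(T)$ induces an order of $V(H)$, with some backedge graph $G'\in\G$. The edges of $G'$ are sent to backward edges of $T$, so mapping $u$ to the layer of $\varphi(u)$ is a homomorphism $G'\to G$. By Lemma \ref{lem:monotone}, there is a cycle $u_1\dots u_\ell u_1$ in $G'$ such that $\varphi(u_i)\in B(v_i,z_i)$ for some points $(v_i,z_i)$ with $v_1<\dots<v_\ell$. Cyclically consecutive points lie on a common line. So there are $a_1,\dots,a_\ell\in S$ with
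\[
z_{i+1}-z_i=(v_{i+1}-v_i)a_i\quad(1\le i<\ell),\qquad z_\ell-z_1=(v_\ell-v_1)a_\ell .
\]
It follows that
\[
a_\ell=\sum_{i=1}^{\ell-1}\frac{v_{i+1}-v_i}{v_\ell-v_1}\,a_i .
\]
This is a convex combination with positive coefficients. All the $a_i$ lie on one sphere, so strict convexity gives $a_1=\dots=a_\ell$. Lines with the same direction and a common point coincide. Hence the distinct points $(v_1,z_1)$, $(v_2,z_2)$ and $(v_3,z_3)$ lie on a single line.

There are at most $h^3$ choices for $u_1,u_2,u_3$, and at most $n^{h-1}$ choices for the images of all vertices other than $u_3$. The images of $u_1$ and $u_2$ determine the line, which leaves at most $2hn/r$ choices for $\varphi(u_3)$. So the number of copies of $H$ in $T$ is at most
\[
2h^4n^h/r\le 2h^3\,2^{-k^2}n^h\le\eps^{\alpha\log(1/\eps)}n^h,
\]
for a suitable $\alpha=\alpha(h)>0$ and all small enough $\eps$. This proves Theorem \ref{thm:hard}, and together with Theorem \ref{thm:easy} it proves Theorem \ref{thm:main}. \qed

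\end{document}
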